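\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Orb}{{\mathsf O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Poi}[2]{\{#1,#2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Long time stability of FPU-KG breathers\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Paleari and Penati on the
  long time orbital stability of small amplitude breathers in a mixed
  Fermi-Pasta-Ulam Klein-Gordon chain of arbitrary length. It rests on
  a bound for the energy flux out of the excited site, and uses no
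  change of coordinates.

  A second, independent argument gives the same theorem with
  thresholds which do not depend on the order of the time scale, and
  for times exponentially long in the inverse square of the
  amplitude. It uses an adiabatic invariant read off from the action
  integral.
\end{abstract}

\section{Introduction and statement of the results}
\label{s:1}

This note deals with the mixed Fermi-Pasta-Ulam Klein-Gordon (FPU-KG)
chain, whose Hamiltonian is $H=E+W$, with
\begin{equation}
\label{e.H}
  E(x,y) := \sum_{j}\Big[\frac{y_j^2+x_j^2}{2}+\frac{x_j^4}{4}\Big]\ ,
  \qquad
  W(x) := \sum_{j}\Big[\frac a2(x_{j+1}-x_j)^2+\frac b4(x_{j+1}-x_j)^4\Big]\ .
\end{equation}
The index $j$ runs over $\ZZ/N\ZZ$, the couplings $a,b$ are
nonnegative, and $c:=\max\{a,b\}$.

Paleari and Penati~\cite{PalP16} proved that the one-site breather of
this chain is orbitally stable over long times, uniformly in $N$, when
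amplitude and couplings are small. They start from the extensive
resonant normal form of~\cite{PalP14}, which is a generalized discrete
nonlinear Schr\"odinger (GdNLS) model. They construct a breather of
that model as a constrained extremizer, prove its stability, control
the remainder, and finally compare it with the true breather. Our aim
is to reach their conclusion without any of these steps.

Some notation is needed. Points of $\RR^{2N}$ are written $z=(x,y)$,
and $\norm{\cdot}$ is the euclidean norm. We call $\phi(t)$ the
solution of~\eqref{e.H} with initial datum $\phi$, and set
$\Orb_T(\phi):=\{\phi(t):|t|\le T\}$. For compact sets we put
$d(A,B):=\max_{z\in A}\min_{w\in B}\norm{z-w}$, so that
$d_H(A,B):=\max\{d(A,B),d(B,A)\}$ is the Hausdorff distance.

Given $R>0$, let $\Psi_0$ be the state with $x_0=\rho$ and all other
coordinates zero, where\footnote{This range contains both
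  normalizations appearing in~\cite{PalP16}, namely $\rho=R/6$ and
  $\rho=R/6+O(R^3)$.} $R/7\le\rho\le R/5$. For $c=0$ it generates a
periodic orbit. Its continuation in $(a,b)$ is the breather
$\Psi_{a,b}$ of MacKay and Aubry~\cite{MacA94}, whose period is less
than $2\pi$ (see Proposition~\ref{p.exist}). The stability property
under discussion is
\begin{equation}
\label{e.main}
  \norm{\phi-\Psi_{a,b}}<\delta
  \quad\Longrightarrow\quad
  d_H\big(\Orb_T(\phi),\Orb_T(\Psi_{a,b})\big)<\eps\ .
\end{equation}
Here $\Orb_T(\Psi_{a,b})$ is the whole closed orbit of the breather as
soon as $2T$ reaches its period.\footnote{In a shorter window only an
  arc of the breather can be followed. The same proviso is made
  in~\cite{PalP16}, in a footnote to the proof of the main theorem.}

Theorem~1.1 of~\cite{PalP16} states the following. For each integer
$r\ge1$ there is $R_*(r)$ such that, if $R<R_*$ and $0<\eps\ll R^2$,
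one can find $\delta(\eps)$ and $c_*(r,R,\eps)$ for
which~\eqref{e.main} holds whenever $c<c_*$, with $T$ equal to
\begin{equation}
\label{e.times}
  T_{\eps,r,R}:=C_T\,\frac{\eps^2}{R^4}\,(C_{**}Rr)^{-2r}\ ,
\end{equation}
$C_T$ and $C_{**}$ being positive constants. This is the case
$T=T_{\eps,r,R}$, $R_*=\kappa$ of our first result, since
$R^2\le\kappa R$ when $R\le\kappa$.

\begin{theorem}
\label{t.main}
There is an absolute constant $\kappa\in(0,1)$ with the following
property. Let $N$ be arbitrary, $0<R\le\kappa$, $0<\eps\le\kappa R$ and
$T>0$. Then~\eqref{e.main} holds for all $c<c_*$, with
\begin{equation*}
  \delta:=\kappa\eps\ ,\qquad\qquad
  c_*:=\kappa\eps\,\min\Big\{R,\frac1{RT}\Big\}\ .
\end{equation*}
\end{theorem}

The reason is simple. For $c=0$ the energy of the excited site and the
energy of the rest of the chain are separately conserved, and together
they measure the distance from the uncoupled orbit. The coupling
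changes their square roots at a rate $O(cR)$, and $c_*$ is chosen
after $T$.

A comment on the size of $c_*$ is in order. The statement
in~\cite{PalP16} does not specify it, but the proof there requires
conditions of the type $Rr\lesssim1$, $cr^4\lesssim1$ and
$c^{1/4}\lesssim\delta$, hence $c\lesssim\eps^4$. For large $r$ these
may allow much larger couplings than Theorem~\ref{t.main} does. Our
second result shows that this quantitative information can also be
recovered, and improved, without normal forms.

\begin{theorem}
\label{t.exp}
The constant $\kappa$ can be chosen so that, for every $N$,
$0<R\le\kappa$ and $0<\eps\le\kappa R$, property~\eqref{e.main} holds
with $\delta=\kappa\eps$ whenever
\begin{equation*}
  c\le\kappa\eps^2\ ,\qquad\qquad 0<T\le\eps^2\exp(\kappa/R^2)\ .
\end{equation*}
\end{theorem}

Maximizing~\eqref{e.times} over real $r>0$ gives
\begin{equation*}
  T_{\eps,r,R}\le C_T\,\frac{\eps^2}{R^4}\exp\Big(\frac{2}{eC_{**}R}\Big)
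  \le\eps^2\exp(\kappa/R^2)
\end{equation*}
for all $R$ below a threshold independent of $r$. Hence
Theorem~\ref{t.exp} implies the theorem of~\cite{PalP16} for all
orders $r$ at once, with $c_*=\kappa\eps^2$. We do not recover the
intermediate results of that paper on the GdNLS model, which have an
interest of their own.

Let us compare with other earlier work. Long time stability of
breathers goes back to Bambusi~\cite{Bam96}, who treats amplitudes
which need not be small, and obtains times exponential in an inverse
power of the coupling. Our theorems do not contain that result. Times
of the form $\exp(\kappa/R^2)$ are not new either: Pelinovsky, Penati
and Paleari~\cite{PelPP20} reach them by normal forms, for $b=0$ and
$a$ of order $R^2$, near ground states of the dNLS equation.

The proof of Theorem~\ref{t.exp} borrows several ideas. Confinement by
the energy and one approximate integral is the scheme
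of~\cite{BamN98,PalP16}, and exponential accuracy in one-frequency
averaging is due to Neishtadt~\cite{Nei84}. The description of the
adiabatic invariant as the action of a loop is Kruskal's~\cite{Kru62}
(see also~\cite{BurS20}). From the discrete averaging of Gelfreich and
Vieiro~\cite{GelV18,GelV24} we take the interpolation in the number of
iterates, and the use of a complex perturbation parameter to estimate
it. Related interpolation formulas serve to compute modified
Hamiltonians of numerical integrators~\cite{SkeH01,MoaN14}. We apply
the interpolation to the action integral, for which conservation
reduces to the single identity~\eqref{e.key}. No result of the papers
just quoted is used in the proofs.

Section~\ref{s:2} collects some elementary facts on the uncoupled
orbit and on the breather. Theorem~\ref{t.main} is proved in
Section~\ref{s:3}. Section~\ref{s:4} serves only for
Theorem~\ref{t.exp}. The existence of the breather, which is
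classical, is proved in the Appendix with the uniform bound we need.

\section{Background: the uncoupled orbit and its continuation}
\label{s:2}

\paragraph{Conventions.}
The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants,
independent in particular of $N$ and of $\kappa$. The constant
$\kappa$ is fixed last, small enough. The hypotheses of either theorem
imply
\begin{equation}
\label{e.standing}
  R\le\kappa\ ,\qquad \eps\le\kappa R\ ,\qquad c\le\kappa\eps R\ ,
\end{equation}
which we assume from now on.

Componentwise products satisfy $\norm{uv}\le\norm u\norm v$, and the
difference operator $x\mapsto(x_{j+1}-x_j)_j$ has norm at most
$2$. Hence
\begin{equation}
\label{e.W}
  0\le W(x)\le 6c\norm{x}^2\ ,\qquad \norm{\nabla W(x)}\le 20c\norm x
  \qquad\text{for }\norm x\le1\ ,
\end{equation}
and the vector field of $H$ is $C$-Lipschitz on the unit ball. This is
the only source of uniformity in $N$ that we need.

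\paragraph{The breather.}
Each nonzero solution of $\ddot x+(1+x^2)x=0$ is periodic, with period
less than $2\pi$ by Sturm's comparison theorem. We call $\Psi_0(t)$
the uncoupled motion starting at $\Psi_0$, and $\Gamma$ its orbit.

\begin{proposition}
\label{p.exist}
If $R$ and $c/R^2$ are smaller than an absolute constant, $\Psi_0(t)$
continues to a smooth family $\Psi_{a,b}(t)$ of solutions
of~\eqref{e.H}, with zero initial velocity and with the same period as
$\Psi_0(t)$, such that
\begin{equation}
\label{e.close}
  \sup_t\norm{\Psi_{a,b}(t)-\Psi_0(t)}\le C\,c/R\ .
\end{equation}
\end{proposition}

This is the time-symmetric continuation at fixed period
of~\cite{MacA94}; the proof is in the Appendix. Under
\eqref{e.standing} the right hand side of~\eqref{e.close} is at most
$C\kappa\eps$.

\paragraph{Distance from the uncoupled orbit.}
Split $z=z_\parallel+z_\perp$, where $z_\parallel$ keeps the two
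coordinates of site $0$ and $z_\perp$ keeps all the others. Define
\begin{equation*}
  \sigma(z):=\sqrt{2E(z)}\ ,\qquad\qquad
  D(z):=|\sigma(z_\parallel)-\sigma(\Psi_0)|+\sigma(z_\perp)\ .
\end{equation*}

\begin{lemma}
\label{l.D}
For $\norm z\le1$ one has $d(z,\Gamma)\le D(z)\le4\norm{z-\Psi_0}$.
\end{lemma}

\begin{proof}
Along a half-line from the origin, with arc length $s$, we have
$\sigma=s\sqrt{1+qs^2}$ for some $q\ge0$, so $\sigma$ grows with slope
at least $1$. In the plane of site $0$, $\Gamma$ is the level curve
$\sigma=\sigma(\Psi_0)$. Thus
$d(z_\parallel,\Gamma)\le|\sigma(z_\parallel)-\sigma(\Psi_0)|$ and
$\norm{z_\perp}\le\sigma(z_\perp)$, which gives the first
inequality. The second one follows from $D(\Psi_0)=0$ and from the
bound $\norm{\nabla\sigma}=\norm{\nabla E}/\sigma\le2$, valid for
$0<\norm z\le1$.
\end{proof}

The next lemma reduces both theorems to a bound on $D$.

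\begin{lemma}
\label{l.reduce}
Let $\norm{\phi-\Psi_{a,b}}<\kappa\eps$. Then $D(\phi)\le C\kappa\eps$,
$H(\phi)\le R^2/8$, and $\norm{\phi(t)}\le R/2$ for all $t$. Moreover
\begin{equation}
\label{e.reduce}
  d_H\big(\Orb_T(\phi),\Orb_T(\Psi_{a,b})\big)
  \le C\kappa\eps+\sup_{|t|\le T}D(\phi(t))\ ,
\end{equation}
and the last term can be omitted if $T\le\pi$.
\end{lemma}

\begin{proof}
By~\eqref{e.close}, $\norm{\phi-\Psi_0}\le C\kappa\eps$. This gives
$D(\phi)\le C\kappa\eps$ and $\norm\phi\le R/4$, hence $H(\phi)\le
R^2/8$ by~\eqref{e.W}. Since $\norm z^2\le2H(z)$, the solution stays in
the ball of radius $R/2$.

Gronwall's lemma yields $\norm{\phi(t)-\Psi_{a,b}(t)}\le C\kappa\eps$
for $|t|\le\pi$, which settles the case $T\le\pi$. If $T>\pi$, the
breather runs through its whole orbit during $[-\pi,\pi]$, so the same
bound gives $d(\Orb_T(\Psi_{a,b}),\Orb_T(\phi))\le C\kappa\eps$. In the
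other direction, $\phi(t)$ lies within $D(\phi(t))$ of $\Gamma$ by
Lemma~\ref{l.D}, and each point of $\Gamma$ lies within $C\kappa\eps$
of $\Orb_T(\Psi_{a,b})$ by~\eqref{e.close}.
\end{proof}

\section{Stability of the FPU-KG breather: proof of Theorem~\ref{t.main}}
\label{s:3}

Let $\norm{\phi-\Psi_{a,b}}<\kappa\eps$. Along the solution
$\phi(t)=(x(t),y(t))$, the equations of motion give
\begin{equation*}
  \frac{d}{dt}E(\phi_\parallel)=-y_0\,\frac{\partial W}{\partial x_0}\ ,
  \qquad\qquad
  \frac{d}{dt}E(\phi_\perp)=-\sum_{j\ne0}y_j\,\frac{\partial W}{\partial x_j}\ .
\end{equation*}
Let $s(t)$ be either $\sigma(\phi_\parallel(t))$ or
$\sigma(\phi_\perp(t))$. By the Cauchy-Schwarz inequality,
\eqref{e.W} and $\norm{x(t)}\le R/2$,
\begin{equation*}
  \Big|\frac{d}{dt}\,\frac{s^2}{2}\Big|\le s\,\norm{\nabla W}\le10\,cR\,s\ .
\end{equation*}
So $\sqrt{s^2+\nu}$ is Lipschitz with constant $10cR$ for each
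$\nu>0$, and therefore so is $s$. Since $cRT\le\kappa\eps$, we obtain
\begin{equation*}
  D(\phi(t))\le D(\phi)+20\,cR\,|t|\le C\kappa\eps
  \qquad\text{for }|t|\le T\ .
\end{equation*}
By~\eqref{e.reduce} the Hausdorff distance in~\eqref{e.main} is at
most $C\kappa\eps$, which is less than $\eps$ for $\kappa$ small. \qed

\section{Stability over exponentially long times}
\label{s:4}

To free $c_*$ from the time scale we need a second quantity, besides
$H$, which is almost conserved. We first obtain it as a formal series,
then truncate the series, and finally prove
Theorem~\ref{t.exp}. Throughout, $\Poi FG$ is the derivative of $F$
along the flow of $G$.

\subsection{A formal integral from the action}

Write $H=Q+V$, with $Q:=\frac12(x\cdot x+y\cdot y)$ and
$V:=\frac14\sum_jx_j^4+W$; for complex vectors the dot product is
bilinear. Consider the Hamiltonian $Q+\lambda V$, and its Lagrangian
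\begin{equation*}
  L(z):=\tfrac12(y\cdot y-x\cdot x)-\lambda V(x)\ .
\end{equation*}
Let $z(t)=(x(t),y(t))$ be its solution starting at $z=(x,y)$. For an
integer $n\ge0$ set
\begin{equation}
\label{e.S}
  S_n(z,\lambda):=\int_0^{2\pi n}L(z(t))\,dt-y\cdot\big(x(2\pi n)-x\big)
  =\sum_{k\ge0}\lambda^kP_k(n)\ ,
\end{equation}
the last expression being the Taylor series at $\lambda=0$.

\begin{lemma}
\label{l.formal}
Each $P_k$ is a polynomial in $(n,z,a,b)$, of degree at most $k+1$ in
$n$, with $P_k(0)=0$. The polynomials
$K_k:=-\frac1{2\pi}\,\partial_nP_k(0)$ satisfy
\begin{gather}
\label{e.K1}
  K_0=0\ ,\qquad\qquad
  K_1=\frac1{2\pi}\int_0^{2\pi}V(x\cos t+y\sin t)\,dt\ ,\\
\label{e.rec}
  \Poi{K_k}{Q}+\Poi{K_{k-1}}{V}=0\qquad(k\ge1)\ .
\end{gather}
\end{lemma}

\begin{proof}
By Duhamel's formula and induction on $k$, the coefficient of
$\lambda^k$ in $z(t)$ is a polynomial in $(t,\cos t,\sin t,z,a,b)$, of
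degree at most $k$ in $t$. The same then holds for $L(z(t))$, and
integration raises the degree in $t$ by at most one. This proves the
first claim. It also shows that each Taylor coefficient of
$w_n:=z(2\pi n)-z$ is a polynomial in $n$, vanishing at $n=0$.

Now differentiate~\eqref{e.S} as the initial point $z$ moves along the
flow. Since $\dot y=\nabla_xL$ and $\dot x=y=\nabla_yL$, we get
\begin{equation}
\label{e.key}
  \Poi{S_n}{Q+\lambda V}=L(z+w_n)-L(z)-\nabla L(z)\cdot w_n\ .
\end{equation}
The right hand side is a polynomial in $w_n$ without constant or
linear terms, so each of its Taylor coefficients in $\lambda$ is
divisible by $n^2$. The coefficient of $\lambda^kn$ on the left must
therefore vanish, which is~\eqref{e.rec}.

For $\lambda=0$ we have $w_n=0$, and $L$ has zero mean over a period,
so $P_0=0$. Finally, the first variation of the action gives
\begin{equation*}
  \partial_\lambda S_n=-\int_0^{2\pi n}V(x(t))\,dt
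  +\big(y(2\pi n)-y\big)\cdot\partial_\lambda x(2\pi n)\ .
\end{equation*}
The last term vanishes at $\lambda=0$, and~\eqref{e.K1} follows.
\end{proof}

\subsection{The adiabatic invariant}

\begin{proposition}
\label{p.K}
There are an integer $m\ge1/(CR^2)$ and real polynomials $K(z)$ and
$f(s)$ such that, for all real $z$ with $H(z)\le R^2/8$ and all
$s\in[0,R^2/8]$,
\begin{align}
\label{e.drift}
  |\Poi KH(z)|&\le CR^4e^{-m}\ ,\\
\label{e.shape}
  |K(z)-f(E(z_\parallel))|&\le C\big(cR^2+R^4e^{-m}+E(z_\perp)^2\big)\ ,\\
\label{e.twist}
  |f'(s)-\tfrac34s|&\le CR^4\ .
\end{align}
\end{proposition}

\begin{proof}
\emph{Size of the coefficients.} Let $k\ge1$, and allow $z,a,b$ to be
complex, in the domain
\begin{equation}
\label{e.dom}
  \norm z\le R\ ,\qquad |a|,|b|\le R^2\ .
\end{equation}
On the complex ball of radius $2R$ we have $|V|\le CR^4$ and
$\norm{\nabla V}\le CR^3$, while the flow of $Q$ preserves the
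norm. Let $C_1$ be a large absolute constant. By Duhamel's formula,
for complex $|\lambda|\le(C_1kR^2)^{-1}$ and $0\le t\le2\pi(k+1)$, the
solution $z(t)$ stays in that ball and is holomorphic in $\lambda$.
Hence $|S_n|\le CkR^2$ for $n\le k+1$, and Cauchy's inequality gives
$|P_k(n)|\le CkR^2(C_1kR^2)^k$. Lagrange interpolation at
$n=0,\dots,k+1$ reads
\begin{equation*}
  \partial_nP_k(0)=\sum_{n=1}^{k+1}\frac{(-1)^{n-1}}{n}\binom{k+1}{n}P_k(n)\ .
\end{equation*}
Thus there is an absolute constant $A$ such that $|K_k|\le
R^2(AkR^2)^k$ on~\eqref{e.dom}.

Choose $m:=\lfloor(eAR^2)^{-1}\rfloor$, which is positive for $\kappa$
small, and $K:=K_1+\dots+K_m$. For $l\le k\le m$ we have
$(AkR^2)^k\le(AkR^2)^le^{l-k}$. Taking $l=0,1,2$ we find,
on~\eqref{e.dom},
\begin{equation}
\label{e.sums}
  |K_m|\le R^2e^{-m}\ ,\qquad
  \sum_{k=1}^m\sup|K_k|\le CR^4\ ,\qquad
  |K-K_1|\le CR^6\ .
\end{equation}

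\emph{Drift.} By~\eqref{e.rec} the sum telescopes, and $\Poi
KH=\Poi{K_m}V$. If $H(z)\le R^2/8$ then $\norm z\le R/2$, and
Cauchy's inequality bounds this bracket by $(2/R)\cdot R^2e^{-m}\cdot
CR^3$. This is~\eqref{e.drift}.

\emph{Shape.} Let $K^0$ and $K_k^0$ denote $K$ and $K_k$ at
$a=b=0$. If $c>0$, apply the Schwarz lemma to $\zeta\mapsto
K(z;\zeta a,\zeta b)-K^0(z)$ on the disc $|\zeta|\le R^2/c$. By
\eqref{e.sums} it gives $|K-K^0|\le CcR^2$.

For $a=b=0$ the sites are independent, and $S_n(\mu
z,\lambda)=\mu^2S_n(z,\mu^2\lambda)$. Hence
$K^0(z)=K^0(z_\parallel)+K^0(z_\perp)$, and $K^0_k$ is homogeneous of
degree $2k+2\ge4$. By~\eqref{e.sums},
\begin{equation*}
  |K^0(z_\perp)|\le CR^4(\norm{z_\perp}/R)^4\le CE(z_\perp)^2\ .
\end{equation*}
Let $p(s)$ be the point with $y_0=\sqrt{2s}$ and all other coordinates
zero, and put $f(s):=K^0(p(s))$. This is a polynomial, because $K^0$
is even. The uncoupled flow carries $z_\parallel$ to
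$p(E(z_\parallel))$ in a time less than $2\pi$. So~\eqref{e.drift},
applied with $a=b=0$, yields
$|K^0(z_\parallel)-f(E(z_\parallel))|\le CR^4e^{-m}$. These three
estimates prove~\eqref{e.shape}.

By~\eqref{e.K1}, $K_1^0(p(s))=\frac38s^2$. Hence
$|f(s)-\frac38s^2|\le CR^6$ for complex $|s|\le R^2/2$,
by~\eqref{e.sums}, and Cauchy's inequality gives~\eqref{e.twist}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.exp}}

By Lemma~\ref{l.reduce} we may assume $T>\pi$, and
Proposition~\ref{p.K} applies along the whole solution. Write
$E_\parallel(t):=E(\phi_\parallel(t))$,
$E_\perp(t):=E(\phi_\perp(t))$ and
$\Delta(t):=|E_\parallel(t)-E_\parallel(0)|$. From
$\norm{\phi-\Psi_0}\le C\kappa\eps$ we have $E_\parallel(0)\ge
R^2/200$ and $E_\perp(0)\le C\kappa^2\eps^2$.
Integrating~\eqref{e.twist},
\begin{equation*}
  |f(E_\parallel(t))-f(E_\parallel(0))|
  \ge\Big[\tfrac38\big(E_\parallel(t)+E_\parallel(0)\big)-CR^4\Big]\Delta(t)
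  \ge\frac{R^2}{C}\,\Delta(t)\ .
\end{equation*}
We bound the left hand side by~\eqref{e.drift} and~\eqref{e.shape},
and we also use the conservation of $H=E_\parallel+E_\perp+W$. This
gives
\begin{align*}
  \Delta(t)&\le C\Big[c+R^2e^{-m}(1+|t|)
     +\frac{E_\perp(t)^2+E_\perp(0)^2}{R^2}\Big]\ ,\\
  E_\perp(t)&\le E_\perp(0)+\Delta(t)+2cR^2\ .
\end{align*}

Let $|t|\le T$. For $\kappa$ small we have $m\ge\kappa/R^2$, so
$R^2e^{-m}(1+|t|)\le2R^2\eps^2\le2\kappa\eps^2$. Also
$c\le\kappa\eps^2$. As long as $E_\perp(t)\le\eps^2$, the last
term in the square bracket is at most
$2\eps^4/R^2\le2\kappa\eps^2$, and therefore
\begin{equation}
\label{e.boot}
  \Delta(t)+E_\perp(t)\le C\kappa\eps^2<\eps^2\ .
\end{equation}
By continuity, \eqref{e.boot} holds for all $|t|\le T$. Consequently
\begin{equation*}
  D(\phi(t))\le D(\phi)+\sqrt{2\Delta(t)}+\sqrt{2E_\perp(t)}
  \le C\sqrt\kappa\,\eps\ ,
\end{equation*}
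and~\eqref{e.reduce} concludes the proof. \qed

\section{Appendix}
\label{s:5}

\subsection{Proof of Proposition~\ref{p.exist}}

We use a shooting argument over a quarter of the period. Put $x=\rho
u$, so that
\begin{equation*}
  \ddot u+u=-\rho^2u^3-g(u)\ ,\qquad\qquad g(u):=\rho^{-1}\nabla W(\rho u)\ ,
\end{equation*}
with powers taken componentwise. Let $u(t;\xi)$ be the solution with
$u(0)=\xi$ and $\dot u(0)=0$, for $\norm\xi\le2$. Conservation of
energy gives $\norm u\le3$, and on this ball $g$ and its derivative
are $O(c)$. In what follows, the error terms in expansions depending
on $\xi$ are bounded together with their first derivative in
$\xi$. Since $c\le\rho^2$, Duhamel's formula
\begin{equation*}
  u(t)=\xi\cos t-\int_0^t\sin(t-s)\big[\rho^2u(s)^3+g(u(s))\big]\,ds
\end{equation*}
and Gronwall's lemma give $u(t)=\xi\cos t+O(\rho^2)$ for $0\le
t\le\pi/2$.

Let $\xi^*$ be the unit vector of site $0$, and let $\theta<\pi/2$ be a
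quarter of the period of $\Psi_0(t)$. Define $F(\xi):=u(\theta;\xi)$.
For $c=0$ we have $F(\xi^*)=0$. It follows that $\cos\theta=O(\rho^2)$,
that is $\theta=\pi/2+O(\rho^2)$. By Gronwall's lemma it also follows
that $F(\xi^*)=O(c)$ in general.

Insert the expansion of $u$ in Duhamel's formula, and use
$\int_0^{\pi/2}\cos^4s\,ds=3\pi/16$. With $\gamma:=3\pi\rho^2/16$ we
obtain $F(\xi)=\xi\cos\theta-\gamma\xi^3+O(\rho^4+c)$. Evaluating at
$c=0$, $\xi=\xi^*$ shows that $\cos\theta=\gamma+O(\rho^4)$, so
\begin{equation*}
  F(\xi)=\gamma(\xi-\xi^3)+O(\rho^4+c)\ .
\end{equation*}
The derivative of $\xi-\xi^3$ at $\xi^*$ is the diagonal matrix $M$
with entry $-2$ at site $0$ and $1$ elsewhere. The map
$\xi\mapsto\xi-(\gamma M)^{-1}F(\xi)$ thus has derivative
$O(\norm{\xi-\xi^*}+\rho^2+c/\rho^2)$, and moves $\xi^*$ by
$O(c/\rho^2)$. If $\rho$ and $c/\rho^2$ are small, it is a
$\frac12$-contraction of a ball centered at $\xi^*$, whose radius is
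an absolute constant. Its fixed point $\xi$ satisfies $F(\xi)=0$ and
$\norm{\xi-\xi^*}\le Cc/\rho^2$. It depends smoothly on $(a,b)$ by the
implicit function theorem.

For this $\xi$, uniqueness for the Cauchy problem gives $u(-t)=u(t)$.
Since the force is odd and $u(\theta)=0$, it also gives
$u(\theta+t)=-u(\theta-t)$. Hence $u(t+2\theta)=-u(t)$, and $u$ has
period $4\theta$. Set $\Psi_{a,b}:=(\rho\xi,0)$, so that
$\norm{\Psi_{a,b}-\Psi_0}\le Cc/\rho$. Gronwall's lemma over one
period, together with~\eqref{e.W}, yields~\eqref{e.close}. \qed

\begin{thebibliography}{99}

\bibitem{Bam96} D.~Bambusi, \emph{Exponential stability of breathers in
  Hamiltonian networks of weakly coupled oscillators}, Nonlinearity
  \textbf{9} (1996), 433--457.

\bibitem{BamN98} D.~Bambusi and N.~N.~Nekhoroshev, \emph{A property of
  exponential stability in nonlinear wave equations near the
  fundamental linear mode}, Physica D \textbf{122} (1998), 73--104.

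\bibitem{BurS20} J.~W.~Burby and J.~Squire, \emph{General formulas for
  adiabatic invariants in nearly-periodic Hamiltonian systems},
  arXiv:2005.00634 (2020).

\bibitem{GelV18} V.~Gelfreich and A.~Vieiro, \emph{Interpolating vector
  fields for near identity maps and averaging}, Nonlinearity
  \textbf{31} (2018), 4263--4289.

\bibitem{GelV24} V.~Gelfreich and A.~Vieiro, \emph{Nekhoroshev theory
  and discrete averaging}, arXiv:2411.02190 (2024); \emph{On
  exponentially accurate approximation of a near the identity map by
  an autonomous flow}, arXiv:2411.03188 (2024).

\bibitem{Kru62} M.~Kruskal, \emph{Asymptotic theory of Hamiltonian and
  other systems with all solutions nearly periodic}, J. Math. Phys.
  \textbf{3} (1962), 806--828.

\bibitem{MacA94} R.~S.~MacKay and S.~Aubry, \emph{Proof of existence of
  breathers for time-reversible or Hamiltonian networks of weakly
  coupled oscillators}, Nonlinearity \textbf{7} (1994), 1623--1643.

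\bibitem{MoaN14} P.~C.~Moan and J.~Niesen, \emph{On an asymptotic method
  for computing the modified energy for symplectic methods}, Discrete
  Contin. Dyn. Syst. \textbf{34} (2014), 1105--1120.

\bibitem{Nei84} A.~I.~Neishtadt, \emph{The separation of motions in
  systems with rapidly rotating phase}, J. Appl. Math. Mech.
  \textbf{48} (1984), 133--139.

\bibitem{PalP14} S.~Paleari and T.~Penati, \emph{An extensive resonant
  normal form for an arbitrary large Klein-Gordon model},
  arXiv:1404.2730 (2014).

\bibitem{PalP16} S.~Paleari and T.~Penati, \emph{Long time stability of
  small-amplitude Breathers in a mixed FPU-KG model}, Z. Angew. Math.
  Phys. \textbf{67} (2016), 148. Our references are to the version
  arXiv:1405.7841.

\bibitem{PelPP20} D.~E.~Pelinovsky, T.~Penati and S.~Paleari,
  \emph{Existence and stability of Klein-Gordon breathers in the
  small-amplitude limit}, in Mathematics of Wave Phenomena,
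  Birkh\"auser (2020), 251--278; arXiv:1905.11647.

\bibitem{SkeH01} R.~D.~Skeel and D.~J.~Hardy, \emph{Practical
  construction of modified Hamiltonians}, SIAM J. Sci. Comput.
  \textbf{23} (2001), 1172--1188.

\end{thebibliography}

\end{document}
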